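# Sharp stability near sums of ground states with arbitrary signs and phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study functions that almost solve $\Delta u-u+|u|^{p-1}u=0$ and are close to a sum of $m$ distant ground states with arbitrary signs or phases. In dimension $d\ge2$ the interactions can cancel. For every $d$ and $m$, and all but finitely many subcritical $p<3$, we prove stability for arbitrary signs with Hölder exponent $\min(p,2)/(p+1)$. If $p>2$ or $d$ is even, the estimate holds for arbitrary phases and is optimal for large $m$. In particular, bound states cannot split into $m$ ground states. For every subcritical $p$ and almost all phases, the equal-sign estimate survives up to a logarithm. As an application, we prove full-time convergence and logarithmic separation for damped Klein–Gordon multi-solitons with any number of solitons of any signs. The proofs use o-minimality and functional transcendence.

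## 1. Introduction

Let $d\ge1$ and $1<p<p_*$, where $p_*=\frac{d+2}{d-2}$ for $d\ge3$ and $p_*=\infty$ otherwise. Put $f(z)=|z|^{p-1}z$ and $a=\frac{d-1}2$. On the real Hilbert space $H^1(\mathbb R^d;\mathbb C)$ define
$$J(u)=\tfrac12\|u\|_{H^1}^2-\tfrac1{p+1}\int|u|^{p+1},\qquad \Gamma(u)=\|J'(u)\|_{H^{-1}}=\|\Delta u-u+f(u)\|_{H^{-1}}.$$
Let $Q$ be the positive radial solution of $J'(Q)=0$, and fix $m\ge2$. A *configuration* is $X=(y,\theta)\in(\mathbb R^d)^m\times\mathbb T^m$. For a pair $e=(i,j)$ with $i<j$, write $r_e=|y_i-y_j|$ and $\theta_e=\theta_i-\theta_j$. Set
$$Q_j=e^{i\theta_j}Q(\cdot-y_j),\qquad U_X=\sum_jQ_j,\qquad R(X)=\min_er_e,\qquad \operatorname{dist}(u)=\inf_X\|u-U_X\|_{H^1},$$
$$\mathcal T_\delta=\{u:\ \|u-U_X\|_{H^1}<\delta\text{ for some }X\text{ with }R(X)>1/\delta\}.$$

For small $\delta$ and $u\in\mathcal T_\delta$, the usual modulation argument shows that the infimum is attained at a configuration $X(u)$, unique up to relabelling. It is characterized by $u-U_X$ being small and $H^1$-orthogonal to the span $\mathcal Z_X$ of the partial derivatives of $X\mapsto U_X$. If $u$ is real, the phases are $0$ or $\pi$. We write $R(u)=R(X(u))$.

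### Previous results

For equal signs, Chen, Fan and Liao [CFL] proved $R^{-a}e^{-R}\lesssim\Gamma$. They deduced the sharp bounds $\operatorname{dist}\lesssim\Gamma$ for $p>2$, and $\operatorname{dist}\lesssim\Gamma^{p/2}$ up to logarithms for $p\le2$. This is the subcritical analogue of theorems of Figalli–Glaudo [FG] and Deng–Sun–Wei [DSW]. A fractional version appears in [CFL2].

For complex functions, [CFL] treats $p=3$ when all $\cos\theta_e$ have the same sign and stay away from zero. It asks whether this restriction can be removed.

The proof in [CFL] finds an extreme bump on which the forces cannot cancel. With mixed signs there need not be one. Musso–Pacard–Wei [MPW] and Ao–Musso–Pacard–Wei [AMPW] even constructed exact solutions with arbitrarily large separation, by letting the number of bumps grow. For a general fixed $m$ and $d\ge2$, I know of no earlier result that excludes exact solutions from $\mathcal T_\delta$.

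The same cancellation obstructs the study of multi-solitons of the damped Klein–Gordon equation. These have been described for $d=1$ [CMY], for $m=2$ [CMYZ], and for $m=3,4$ [I1, I2, I3]. Côte and Du [CD] constructed symmetric examples and excluded equal signs. Ishizuka [I4] excluded, in the plane, one soliton of one sign together with six or more of the other. That result assumes convergence for all times and leaves sequential convergence open.

### New results

Put $\gamma=a\frac{p-1}{p+1}$ and
$$S(R)=R^{-pa}e^{-\frac{p+1}2R},\qquad 
M_p(s)=\begin{cases}s^{\frac2{p+1}}|\log s|^{\gamma},&p>2,\\ s^{\frac p{p+1}}|\log s|^{-\gamma/2},&p<2.\end{cases}$$

**Theorem 1 (all signs).** Let $d\ge2$ and $m\ge2$. There is a finite set $\mathcal P\ni2$, depending only on $d$ and $m$, with the following property. If $1<p<\min(3,p_*)$ and $p\notin\mathcal P$, there are $\delta,C>0$, locally uniform in $p$, such that every real-valued $u\in\mathcal T_\delta$ satisfies
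$$S(R(u))\le C\,\Gamma(u),\qquad \operatorname{dist}(u)\le C\,M_p(\Gamma(u)),\qquad |J(u)-mJ(Q)|\le C\,\Gamma(u).\tag{1}$$
In particular, $u$ is not a solution. If $p>2$ or $d$ is even, the same holds for every complex-valued $u\in\mathcal T_\delta$.

For $d\ge4$, the interval in Theorem 1 is the whole subcritical range. The next theorem covers every subcritical exponent in every dimension $d\ge2$.

**Theorem 2 (almost all phases).** Let $d\ge2$ and $m\geq 2$. There is an open set $\Theta\subset\mathbb T^m$ of full measure with the following property. For each $\theta^*\in\Theta$ and $1<p<p_*$, there are $\delta,N>0$ such that
$$\operatorname{dist}(u)\le\Gamma(u)^{\min(p,2)/2}\,|\log\Gamma(u)|^N$$
whenever $\|u-U_X\|_{H^1}<\delta$ for some $X=(y,\theta^*)$ with $R(X)>1/\delta$.

Part (a) of the following theorem answers the question of [CFL].

**Theorem 3 (optimality).**

(a) Let $p>2$. The estimate $\operatorname{dist}\lesssim\Gamma$ holds on some $\mathcal T_\delta$ if and only if $d=1$ or $m\le3$. If $d\ge2$ and $p\ge3$, no estimate $\operatorname{dist}\lesssim\Gamma^s$ with a fixed $s>\frac12$ holds for all $m$.

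(b) Let $d\ge2$, $p<3$ and $p\ne2$. For every large $m$ there are $u_n\in\mathcal T_{1/n}$ with $\Gamma(u_n)\lesssim S(R(u_n))$ and $\operatorname{dist}(u_n)\gtrsim M_p(\Gamma(u_n))$. If $p<2\sqrt3-1$, there are real-valued examples for every $m\ge7$.

(c) Let $d\ge2$ and $4\mid m$, and suppose $\bar p=4\cos(\pi/m)-1<p_*$. There are exponents $p_n\to\bar p$ for which $\mathcal T_{1/n}$ contains an exact complex-valued solution.

By (c), the locally uniform statement of Theorem 1 requires an exceptional set.

For the application, let $\alpha>0$ and consider real solutions $u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$ of
$$u_{tt}+2\alpha u_t-\Delta u+u=f(u)\tag{2}$$
that satisfy the energy identity $\mathcal E'=-2\alpha\|u_t\|_2^2$, where $\mathcal E=J(u)+\frac12\|u_t\|_2^2$.

**Theorem 4 (multi-solitons).** Let $d,m,p$ be as in Theorem 1. Suppose that $\|u(t_n)-U_{X_n}\|_{H^1}+\|u_t(t_n)\|_2\to0$ for some $t_n\to\infty$ and configurations with $R(X_n)\to\infty$. Then there are signs $\sigma_j$ and $C^1$ paths $y_j(t)$ such that, for all large $t$ and all $i\ne j$,
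$$\Big\|u(t)-\sum_j\sigma_jQ(\cdot-y_j(t))\Big\|_{H^1}+\|u_t(t)\|_2\le Ct^{-1/2},$$
$$\tfrac2{p+1}\log t-C\log\log t\le|y_i(t)-y_j(t)|\le C\log t.$$

**What is not proved.** I do not obtain stability for all signs and general $m$ when $p\ge3$ or $p\in\mathcal P$. Nor do I obtain it for all phases when $d\ge3$ is odd and $p<2$. The set $\mathcal P$ is not computed.

**Method.** Let $K$ be the Green function of $1-\Delta$, viewed as a function of the radius. The leading interaction is a multiple of
$$F(X)=\sum_e\cos\theta_e\,K(r_e),$$
which does not depend on $p$. For $p<3$ there is also a nonlinear force of size $S(R)$ between nearest neighbours. Section 3 shows that $\nabla F$ can balance a net attraction of size $e^{-\tau R}$ for only finitely many rates $\tau$. Section 4 shows that, in a balanced configuration, attracting and repelling nearest pairs cancel separately at each length. This forces the nonlinear term to be a net attraction.

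## 2. Reduction to finite dimensions

Write $q=p+1$, $\mu=q/2$ and $\beta=\min(p,2)$. Note that $\mu<\beta$ when $p<3$. Throughout, $R=R(X)$ is large.

We use the following standard facts (see [Kw, We, CFL]). The kernel of $J''(Q)$ is spanned by $iQ$ and the $\partial_kQ$. Moreover $Q\asymp(1+|x|)^{-a}e^{-|x|}$ and $|\nabla Q|\lesssim Q$. As $r\to\infty$, $Q/K$ has a positive limit and $Q'/Q\to-1$. The ground state depends continuously on $p$, and these bounds are locally uniform in $p$. The estimates of this section are therefore locally uniform in $p\ne2$.

Let $A_1\ge A_2\ge A_3$ be the three largest of the numbers $|Q_j(x)|$, with $A_3=0$ if $m=2$. Then
$$A_2^2\le A_1A_2\lesssim R^{-a}e^{-R},\qquad A_3\lesssim e^{-R/\sqrt3}.\tag{3}$$
The last bound holds because the squared distances from any point to three centres sum to at least $R^2$. We often use the following interpolation: if $|h|\lesssim\min(e^{-bR},A_1)$, then $\int|h|\lesssim e^{-b'R}$ for every $b'<b$.

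We also have (compare [CFL, §3.1])
$$\|A_1^{p-1}A_2\|_2\lesssim D(R):=\begin{cases}R^{-a}e^{-R},&p>2,\\ R^de^{-R},&p=2,\\ R^{(\frac12-p)a}e^{-pR/2},&p<2.\end{cases}\tag{4}$$
For $p\ge2$ this follows from (3) and the decay of $Q$. For $p<2$ it follows from the domination argument in Lemma 6 below, with $(q,\beta)$ replaced by $(2p,2)$. For $p\ne2$, direct computation gives $D(R)\asymp M_p(S(R))$.

Set $W(X)=mJ(Q)-J(U_X)$.

**Lemma 5.** Fix $b<\beta$.

(i) If $u=U_X+\rho$ with $\rho\in\mathcal Z_X^\perp$ small, then $\|\rho\|_{H^1}\lesssim\Gamma(u)+D(R)$ and
$$\langle J'(u),\nabla_XU_X\rangle=-\nabla W+O(\Gamma(u)^2+e^{-bR}),\qquad J(u)-mJ(Q)=-W+O(\Gamma(u)^2+e^{-bR}).$$

(ii) For each $X$ there is a unique small $\rho\in\mathcal Z_X^\perp$ such that $J'(U_X+\rho)$ vanishes on $\mathcal Z_X^\perp$. The function $u_X=U_X+\rho$ depends continuously on $(X,p)$, and
$$\operatorname{dist}(u_X)\lesssim D(R),\qquad \Gamma(u_X)\lesssim|\nabla W|+e^{-bR}.$$
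If $p\ne2$, then $\operatorname{dist}(u_X)+\Gamma(u_X)\gtrsim D(R)$.

*Proof.* Write $U=U_X$. Let $Z$ be the derivative of $U$ in a parameter of the $j$th bump, so that $|Z|\lesssim|Q_j|$. Then
$$J'(U)=\sum_if(Q_i)-f(U),\qquad J''(U)Z=(f'(Q_j)-f'(U))Z.$$
Both are pointwise $O(A_1^{p-1}A_2)$: expand around the largest bump where $A_2\le A_1/(2m)$, and use homogeneity elsewhere. By (4), both are $O(D)$ in $L^2$.

The form $J''(U)$ is uniformly invertible on $\mathcal Z_X^\perp$. Otherwise there would be unit vectors $\rho_n\in\mathcal Z_{X_n}^\perp$ with $R_n\to\infty$ and $J''(U_n)\rho_n\to0$ in $H^{-1}$. Their weak limits around each centre lie in the kernel of the one-bump Hessian and are orthogonal to it, so they vanish. Then $f'(U_n)\rho_n\to0$ in $L^2$, and hence $\rho_n\to0$, a contradiction.

The remainder $\mathcal N=f(U+\rho)-f(U)-f'(U)\rho$ is $O(\|\rho\|_{H^1}^\beta)$ in $H^{-1}$, with small Lipschitz constant. This gives the bound on $\rho$ in (i). By contraction, it also gives $u_X$, with $\|\rho\|_{H^1}\lesssim D$.

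If $p\ge2$, then $\int|\mathcal NZ|\lesssim\|\rho\|_{H^1}^2$. If $p<2$, then $|\mathcal N|\lesssim\min(|\rho|^p,|U|^{p-2}|\rho|^2)$. Where $|U|\ge|Q_j|/2$, this gives $|\mathcal NZ|\lesssim|\rho|^2$. Elsewhere $|Q_j|\lesssim A_2$, so
$$|\mathcal NZ|\lesssim A_2|\rho|^p\le|\rho|^2+A_2^{2/(2-p)}.$$
Since $1/(2-p)>p$, in all cases $\int|\mathcal NZ|\lesssim\|\rho\|_{H^1}^2+e^{-bR}$. Taylor expansion now proves (i). The derivatives of $U$ are almost orthogonal, so $\Gamma(u_X)\asymp|\langle J'(u_X),\nabla_XU\rangle|$. This gives the upper bound on $\Gamma(u_X)$.

For the last assertion it suffices to prove $\Gamma(U)\gtrsim D$, because $\Gamma(U)\le\Gamma(u_X)+C\|\rho\|_{H^1}$. We argue along subsequences with $R\to\infty$.

Let $p>2$, and let $j$ belong to a closest pair. Put
$$w_{ij}=\lim K(r_{ij})/K(R),\qquad n_{ij}=\lim(y_i-y_j)/r_{ij}.\tag{5}$$
Then $J'(U)(y_j+x)/K(R)$ converges locally uniformly to a nonzero multiple of
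$$f'(e^{i\theta_j}Q(x))\sum_{i\ne j}w_{ij}e^{i\theta_i}e^{n_{ij}\cdot x}.$$
This limit is nonzero, since the $n_{ij}$ with $w_{ij}>0$ are distinct.

Let $p<2$, and place a closest pair at $\mp\frac R2e_1$, with phases $0$ and $\theta$. All other centres are at distance at least $\sqrt3R/2$ from the origin. Thus $-J'(U)(s,\sqrt R\xi)/Q(R/2)^p$ converges locally uniformly to the nonzero function
$$e^{-p|\xi|^2}\big[f(e^{-s}+e^{i\theta}e^s)-f(e^{-s})-f(e^{i\theta}e^s)\big].$$
Testing against a fixed function of $(s,\xi)$ gives $\Gamma(U)\gtrsim R^{a/2}Q(R/2)^p\asymp D$. ∎

The next proof splits $W$ into two-body and many-body terms, as is done in [I4] for real signs in the plane. Put $\kappa=\int Q^pe^{x_1}dx$.

**Lemma 6.** (i) For $b<\min(\mu,2)$, the function $W-\kappa^2F$ and its gradient are $O(e^{-bR})$.

(ii) If $p<3$, then $W-\kappa^2F$ and its $\theta$-gradient are $O(S(R))$, and
$$\nabla_yW=\kappa^2\nabla_yF-\sum_ec(\theta_e)S(r_e)\nabla_yr_e+o(S(R)).\tag{6}$$
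Here $c$ is continuous, and there is $c_1\in\mathbb R$ such that
$$c(\theta)\ge c(\pi/2)+c_1\cos\theta,\qquad c(\pi/2)>0.\tag{7}$$
If $2<p<3$, then $c>0$ everywhere.

*Proof.* **Many-body terms.** Let $W_e$ be the analogue of $W$ for the pair $e$ alone. Then $W=\sum_eW_e+\int T(Q_1,\dots,Q_m)$, where
$$qT(z)=\Big|\sum_jz_j\Big|^q-\sum_j|z_j|^q-\sum_{i<j}\big(|z_i+z_j|^q-|z_i|^q-|z_j|^q\big).$$
Its gradient in $z_j$ is
$$\nabla_jT=f\Big(\sum_iz_i\Big)-f(z_j)-\sum_{i\ne j}\big(f(z_i+z_j)-f(z_j)\big).$$
We claim that
$$|T|+\sum_j|z_j||\nabla_jT|\lesssim\min(A_1^{p-1}A_2^2,\ A_1^pA_3).\tag{8}$$
If $z_j$ is the largest entry, Taylor expansion gives $\nabla_jT=O(A_1^{p-2}A_2^2)$. Otherwise $|z_j|\le A_2$ and $\nabla_jT=O(A_1^{p-1}A_2)$. This proves the first bound.

If $z_j$ is one of the two largest entries, $\nabla_jT$ vanishes when the other $m-2$ entries are set to zero. Hence it is $O(A_1^{p-1}A_3)$. Otherwise $|z_j|\le A_3$ and $\nabla_jT=O(A_1^p)$. This proves the second bound. Euler's identity controls $T$ itself.

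By (3), the right side of (8) is $O(e^{-\min(\mu,2)R})$. For $p<3$ it is exponentially smaller. Indeed, fix a small $\epsilon>0$. Where $A_1\ge e^{-(1/2-\epsilon)R}$,
$$A_1^{p-1}A_2^2\lesssim A_1^{p-3}e^{-2R}\le e^{-(\mu+(3-p)\epsilon)R}.$$
Elsewhere $A_1^pA_3\lesssim e^{-(p/2-p\epsilon+1/\sqrt3)R}$, and $1/\sqrt3>1/2$. So for $p<3$, $\int T$ and its gradient are $o(S(R))$.

**Two-body terms.** Let $A=Q(\cdot+\frac r2e_1)$ and $B=Q(\cdot-\frac r2e_1)$. A pair at distance $r$ with phase difference $\theta$ contributes
$$\cos\theta\int A^pB+g(r,\theta),\qquad g=\int\Psi_\theta(A,B),$$
where
$$\Psi_\theta(A,B)=\tfrac1q\big(|A+e^{i\theta}B|^q-A^q-B^q\big)-\cos\theta\,(A^pB+AB^p).$$

We have $\int A^pB=(K*\phi)(r)$, where $\phi=Q^p*Q^p$ is radial and is $O(e^{-b|x|})$ for all $b<p$. If $I$ denotes the spherical mean of $e^{x_1}$, then
$$(K*\phi)(r)=K(r)\int_{|x|<r}\phi I+I(r)\int_{|x|>r}\phi K.$$
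Since $\int\phi I=\kappa^2$, this equals $\kappa^2K(r)+O(e^{-br})$ in $C^1$, for all $b<p$.

For $A\ge B$, Taylor expansion gives
$$|\Psi_\theta|+A|\partial_A\Psi_\theta|+B|\partial_B\Psi_\theta|+|\partial_\theta\Psi_\theta|\lesssim A^{q-\beta}B^\beta\lesssim(AB)^{\min(\mu,2)}.$$
This proves (i).

Now let $p<3$. By symmetry, consider $x_1\le0$, where the distances to the two centres satisfy $d_1\le d_2$. There
$$(q-\beta)d_1+\beta d_2\ge\tfrac q2 r+(2\beta-q)(d_2-\tfrac r2),\qquad d_2^2=\tfrac{r^2}4+r|x_1|+|x|^2,$$
and $2\beta-q>0$. So the region $|x|>r/4$ contributes exponentially less than $Q(r/2)^q$. In the region $|x|\le r/4$, set $x=(s,\sqrt r\xi)$. Then, for some $\epsilon>0$,
$$A^{q-\beta}B^\beta\lesssim Q(r/2)^qe^{-\epsilon(|s|+|\xi|^2)}.$$
For fixed $(s,\xi)$,
$$\frac A{Q(r/2)}\to e^{-s-|\xi|^2},\qquad\frac B{Q(r/2)}\to e^{s-|\xi|^2},\qquad\frac{\partial_rA}A,\ \frac{\partial_rB}B\to-\frac12.$$
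Also $r^aQ(r/2)^q/S(r)$ has a positive limit. Dominated convergence and Euler's identity give $|g|+|\partial_\theta g|\lesssim S(r)$ and, uniformly in $\theta$,
$$\partial_rg=-(c(\theta)+o(1))S(r),\qquad c(\theta)=c_0\int_{\mathbb R}\Psi_\theta(e^{-s},e^s)\,ds,\quad c_0>0.$$
This proves the expansions in (ii).

**Signs.** Since $q>2$, $\Psi_\theta$ is convex in $\cos\theta$ and $\Psi_{\pi/2}>0$. This gives (7).

Let $2<p<3$. Normalize $A^{p-1}=t$ and $B^{p-1}=1-t$, and put $k=2/(p-1)\in(1,2)$. Apply $z^{q/2}\ge1+\frac q2(z-1)$ to $z=|A+e^{i\theta}B|^2$. The terms containing $\cos\theta$ cancel, leaving
$$kq\,\Psi_\theta\ge h(t):=(k+1)\big(t^k+(1-t)^k\big)-k\big(t^{k+1}+(1-t)^{k+1}\big)-1.$$
Here $h(0)=0$, $h(t)=h(1-t)$, and
$$h'(t)=k(k+1)\,t(1-t)\big(t^{k-2}-(1-t)^{k-2}\big)>0\qquad(0<t<\tfrac12).$$
Hence $\Psi_\theta>0$. ∎

For all subcritical $p$, Lemmas 5 and 6 give some $b>1$ such that
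$$|\nabla F(X(u))|\lesssim\Gamma(u)+e^{-bR(u)}.\tag{9}$$

## 3. Only finitely many rates can be balanced

With $r=e^s$, the functions $r$, $v=rK'(r)/K(r)$ and $K(r)$ satisfy
$$\partial_sr=r,\qquad\partial_sv=r^2-(d-2)v-v^2,\qquad\partial_sK=vK.$$
They therefore form a Pfaffian chain on $\mathbb R$. By Wilkie's theorem [Wi], the real field expanded by such functions is o-minimal. "Definable" refers to this structure. Phases are represented by points of the unit circle, so $F$ is definable.

We need three consequences of o-minimality; see [vdD] for the first.

**(O1)** Definable subsets of $\mathbb R$ are finite unions of points and intervals. Definable families of nonempty sets have definable selections. Definable functions on open sets are $C^1$ off a closed null set. Definable functions of one variable are eventually monotone.

**(O2)** If a definable $\phi(R)$ has a finite limit as $R\to\infty$, then $R\phi'(R)\to0$. Indeed, $R\phi'$ has a limit, and a nonzero limit would make $\phi$ unbounded.

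**(O3)** Suppose a definable $\phi(\tau,R)$ has a finite limit $\phi_\infty(\tau)$ for every $\tau$ in an interval. Then $\partial_\tau\phi\to\phi_\infty'$ for all but finitely many $\tau$. Otherwise, cell decomposition gives a compact subinterval on which $\partial_\tau\phi-\phi_\infty'$ has a fixed sign and is bounded away from zero for all large $R$. Integrating in $\tau$ gives a contradiction.

A *cluster* is a configuration of between $2$ and $m$ bumps with $|y_j|\le3mR(X)$ for all $j$. In any configuration, join two centres if their distance is at most $3R$. After translation, each component with at least two bumps is a cluster. Different components contribute $O(e^{-3R})$ to $F$ and $\nabla F$ through their mutual interaction.

A *curve* is a definable family of clusters $X(R)$, defined for large $R$, with minimal distance $R$. Applying (O2) to $y/R$, $r_e/R$ and $e^{i\theta_j}$ gives, along any curve,
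$$y'=O(1),\qquad r_e'-r_e/R\to0,\qquad\theta'\to0.\tag{10}$$

**Lemma 7.** For large $R$, $|F|\lesssim|\nabla F|+e^{-3R}$.

*Proof.* It suffices to prove $|F|\lesssim|\nabla F|$ for clusters. If this fails, (O1) gives a curve with $F\ne0$ and $|\nabla F|=o(|F|)$. By (10), $F'/F\to0$ along it. This contradicts $F=O(e^{-R})$. ∎

Call $\tau>0$ *resonant* if there is $C$ with the following property. For every $\epsilon>0$ there are a cluster with $R>1/\epsilon$ and real numbers $\lambda_e$, with $\Lambda=\sum_e\lambda_e>0$, such that
$$\begin{gathered}|\lambda_e|\le C\Lambda,\qquad\lambda_e=0\ \text{ if }r_e>(1+\epsilon)R,\qquad|R^{-1}\log\Lambda+\tau|\le\epsilon,\\
\Big|\nabla_yF-\sum_e\lambda_e\nabla_yr_e\Big|\le\epsilon\Lambda,\qquad|\nabla_\theta F|\le C\Lambda.\end{gathered}\tag{11}$$
The set $\Sigma$ of resonant rates depends only on $d$ and $m$. The next result is in the spirit of the finiteness of characteristic exponents in [KMP].

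**Proposition 8.** The set $\Sigma$ is finite.

*Proof.* The set is definable, so suppose it contains an interval. Choose $C=C(\tau)$ definably on that interval. For fixed $\tau$ and $\epsilon$, the set of $R$ for which (11) can be satisfied is definable and unbounded, so it contains a half-line.

Nearly minimizing $\epsilon$ for each $(\tau,R)$, we obtain definable $X(\tau,R)$ and $\lambda_e(\tau,R)$. They have minimal distance $R$ and satisfy (11), with $\epsilon\to0$ as $R\to\infty$ for each $\tau$. Shrink the interval so that the set of pairs with $\lambda_e$ eventually nonzero does not depend on $\tau$. For these pairs, $r_e/R\to1$.

Put $\varphi(\tau,R)=F(X(\tau,R))$. For fixed $\tau$, (10) and (11) give $\partial_R\varphi=(1+o(1))\Lambda$. Since $\varphi\to0$, integration yields
$$R^{-1}\log|\varphi|\to-\tau.\tag{12}$$
The ratio $\partial_R\varphi/\varphi$ has a limit, which must then be $-\tau$. Hence $\Lambda=O(|\varphi|)$.

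Now vary $\tau$. By (O3), for all but finitely many $\tau$ we have $\partial_\tau y=O(R)$ and $\partial_\tau\theta=O(1)$. Likewise $\partial_\tau r_e=o(R)$ for the pairs with $\lambda_e\ne0$. By (11),
$$\partial_\tau\varphi=o(R\Lambda)=o(R|\varphi|).$$
Thus $\partial_\tau(R^{-1}\log|\varphi|)\to0$. But (12) and (O3) show that this limit is $-1$ for all but finitely many $\tau$. ∎

## 4. Balanced clusters are neutral

**Proposition 9.** Let $d\ge2$. Let $X_n$ be clusters with $R_n\to\infty$ and $R_n^Ne^{R_n}\nabla F(X_n)\to0$ for every $N$. If $d$ is odd, assume that the phases do not depend on $n$. Then, for every $s>0$,
$$\sum_e\cos\theta_e\,e^{-s(r_e-R)}\to0\quad\text{along }X_n.\tag{13}$$

The proof uses Ax's method of invariant differential forms [Ax] and the Lie algebra argument of Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN]. An Ax–Schanuel theorem for Bessel functions appears in [BKKP]. We prove directly the independence statements we need.

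*Proof.* Suppose the sum in (13) has modulus at least $\epsilon$ along a subsequence. For each large $R$, minimize $|\nabla F|$ over the clusters with minimal distance $R$ that have this property. Keep the number of bumps fixed, and also the phases if $d$ is odd. By (O1), we obtain a curve on which the sum has modulus at least $\epsilon$ and $e^R\nabla F=O(R^{-N})$ for every $N$.

**Step 1: an exact algebraic identity.** Let $\mathcal O$ be the ring of definable germs at $R=\infty$ of at most polynomial growth. Let $\mathfrak m$ be the ideal of germs that are $O(R^{-N})$ for every $N$. By (O1), $L_0=\mathcal O/\mathfrak m$ is a field. By (O2), applied to $R^{\pm N}h$, both $\mathcal O$ and $\mathfrak m$ are stable under differentiation. If $h'\in\mathfrak m$, then $h-\lim h\in\mathfrak m$. So $L_0$ is a differential field with constants $\mathbb R$. Write $[h]$ for the class of $h$.

Call a pair *short* if $r_e=R+O(\log R)$. For every other pair, $e^RK(r_e)$ and $e^RK'(r_e)$ lie in $\mathfrak m$. Let $\ell_1,\dots,\ell_n$ be the distinct classes $[r_e]$ of short pairs. They are nonconstant. Put
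$$C_k=\sum_{[r_e]=\ell_k}[\cos\theta_e].$$
We shall prove that every $C_k$ is zero. Then the sum in (13) tends to zero along the curve, which is the desired contradiction.

Let $L$ be an iterated Picard–Vessiot extension of $L_0(i)$ containing solutions of the finitely many linear differential equations used below. Its field of constants is $\mathbb C$. Choose $E\in L^\times$ with $E'=-E$. For $[r_e]=\ell_k$, put
$$K_k=E[e^RK(r_e)]\ne0,\qquad\dot K_k=E[e^RK'(r_e)].$$
These do not depend on the choice of $e$. They satisfy $K_k'=\dot K_k\ell_k'$ and $\dot K_k'=(K_k-(d-1)\dot K_k/\ell_k)\ell_k'$.

Let $\mathrm d:L\to\Omega=\Omega_{L/\mathbb C}$ be the universal derivation. The equations $[e^R\nabla F]=0$ are exact identities in $L$. Multiply them by the forms $\mathrm d[y_j]$ and $-i\,\mathrm d[e^{i\theta_j}]/[e^{i\theta_j}]$ respectively, and add. This gives
$$\sum_k\big(C_k\dot K_k\,\mathrm d\ell_k+K_k\,\mathrm dC_k\big)=0.$$
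Integrating $F'$ along the curve and using (10) gives $e^RF\in\mathfrak m$, that is, $\sum_kC_kK_k=0$. Apply $\mathrm d$ to this and subtract the previous identity:
$$\sum_kC_k\big(\mathrm dK_k-\dot K_k\,\mathrm d\ell_k\big)=0.\tag{14}$$

Let $\iota$ be contraction with the derivation of $L$, and let $\mathcal L=\mathrm d\iota+\iota\mathrm d$. Call a form *invariant* if $\mathcal L$ annihilates it. The following fact is used repeatedly.

(∗) *The $L$-linear relations among finitely many invariant one-forms are spanned by relations with constant coefficients.*

To see this, apply $\mathcal L$ to a reduced row echelon basis of the relations.

**Step 2: even $d$.** Put $\nu=(d-2)/2\in\mathbb Z$. For $\phi=r^\nu K$, the vector $(\phi,r\phi')$ solves the Bessel system
$$Y'=B(r)Y,\qquad B(r)=\frac1r\begin{pmatrix}0&1\\r^2+\nu^2&0\end{pmatrix}.$$
Its monodromy around $0$ is $1+\mathsf N$, with $\mathsf N\ne0$ nilpotent. The fixed line is spanned by the entire solution $I_\nu$.

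Choose $Y_k\in SL_2(L)$ with $Y_k'=B(\ell_k)\ell_k'Y_k$ and first column $(\ell_k^\nu K_k,\ \nu\ell_k^\nu K_k+\ell_k^{\nu+1}\dot K_k)$. Define
$$\omega_k=Y_k^{-1}\big(\mathrm dY_k-B(\ell_k)Y_k\,\mathrm d\ell_k\big)\in\mathfrak{sl}_2\otimes\Omega.$$
Then $\iota\omega_k=0$ and $\mathrm d\omega_k=-\omega_k\wedge\omega_k$, so the entries of $\omega_k$ are invariant. The $(1,1)$ entry of $Y_k\omega_k$ is $\ell_k^\nu(\mathrm dK_k-\dot K_k\,\mathrm d\ell_k)$.

Let $\mathfrak h\subset\mathfrak{sl}_2^n$ be the smallest complex subspace with $\omega=(\omega_k)\in\mathfrak h\otimes\Omega$. If some $C_k\ne0$, then (14) and (∗) show that $\mathfrak h$ is proper. The coordinates of $\omega$ in a basis of $\mathfrak h$ are $L$-independent, by (∗). The equation $\mathrm d\omega=-\omega\wedge\omega$ therefore shows that $\mathfrak h$ is a Lie subalgebra.

By Goursat's lemma for products of simple Lie algebras, there are two possibilities. Either some projection of $\mathfrak h$ lies in a Borel subalgebra, or its projection to some pair of factors is the graph of an inner automorphism. After multiplying the $Y_k$ on the right by constant matrices, we are in one of the following cases.

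*Case 1: $(\omega_k)_{21}=0$ for some $k$.* Let $(v_1,v_2)$ be the first column of $Y_k$. The differential equation forces $v_1\ne0$, and $t=v_2/v_1$ satisfies
$$\mathrm dt=(\ell_k^2+\nu^2-t^2)\,\mathrm d\ell_k/\ell_k.$$
So $t$ is algebraic over $\mathbb C(\ell_k)$. As an algebraic function it equals $r\psi'/\psi$ for a Bessel solution $\psi$. The line $\mathbb C\psi$ then has a finite monodromy orbit, so $\psi$ is a multiple of $I_\nu$. But $I_\nu$ has infinitely many zeros, whereas $t$ has finitely many poles.

*Case 2: $\omega_k=\omega_l$ for some $k\ne l$.* The matrix $G=Y_kY_l^{-1}$ satisfies
$$\mathrm dG=B(\ell_k)G\,\mathrm d\ell_k-GB(\ell_l)\,\mathrm d\ell_l.$$
Let $V$ be a smooth projective variety whose function field is generated by $\ell_k$, $\ell_l$ and the entries of $G$. On a Zariski open subset of $V$, the matrix $G$ identifies the two pulled-back Bessel systems.

For a loop in this subset, let $n_k$ and $n_l$ be the winding numbers of $\ell_k$ and $\ell_l$. Comparing monodromies gives $n_k\mathsf N=n_l\,g\mathsf Ng^{-1}$, with $g$ independent of the loop. Taking small loops around divisors shows that the nonzero divisors of $\ell_k$ and $\ell_l$ are proportional. Hence $\ell_k^{j}/\ell_l^{j'}$ is a nonzero constant for some nonzero integers $j,j'$. Short lengths are asymptotic to $R$, so $j=j'$ and the constant is $1$. Thus $\ell_k=\ell_l$, a contradiction.

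**Step 3: odd $d$.** Now the $C_k$ are constants, and $K(r)=e^{-r}P(r)$ for a Laurent polynomial $P$. The residue of $K$ at $0$ is nonzero. Indeed, with $\nu=(d-2)/2$, $K$ is a multiple of $r^{-\nu}(I_{-\nu}-I_\nu)$. The term $r^{-\nu}I_\nu$ is entire, and $r^{-\nu}I_{-\nu}$ contains every power $r^{2j+2-d}$, $j\ge0$, with a nonzero coefficient.

Put $w_k=E[e^{R-r_e}]$ for $[r_e]=\ell_k$, and $\eta_k=\mathrm dw_k/w_k+\mathrm d\ell_k$. These forms are closed and satisfy $\iota\eta_k=0$, so they are invariant. Equation (14) reads $\sum C_kK_k\eta_k=0$.

We use Ax's lemma [Ax]: if a constant linear combination of forms $\mathrm dw/w$ equals $\mathrm dv$, then $\mathrm dv=0$. It shows that every constant relation among the $\eta_k$ also holds among the $\mathrm d\ell_k$. By (∗),
$$\sum_kC_kK_k\,\mathrm d\ell_k=0.\tag{15}$$

Choose $G_k\in L$ with $G_k'=K_k\ell_k'$. By (15), $\sum C_kG_k$ is constant. The forms
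$$\xi_k=\mathrm dG_k-K_k\,\mathrm d\ell_k-G_k\eta_k$$
satisfy $\iota\xi_k=0$ and $\mathrm d\xi_k=\eta_k\wedge\xi_k$, so they are invariant. Moreover $\sum C_k\xi_k$ lies in $\mathcal M=\operatorname{span}_L(\eta_1,\dots,\eta_n)$.

Suppose some $C_k\ne0$. Choose a nonzero $b\in L^n$ of minimal support with $\xi=\sum b_k\xi_k\in\mathcal M$, normalized so that one entry is $1$. Applying $\mathcal L$ and using minimality shows that $b$ is constant. By (∗), $\xi$ is a constant combination of the $\eta_k$, so it is closed:
$$\sum_kb_k\,\eta_k\wedge\xi_k=0.\tag{16}$$
Contract (16) with any $L$-linear functional $\chi$ on $\Omega$. This gives $\sum b_k\chi(\eta_k)\xi_k\in\mathcal M$. By minimality, $\chi(\eta_k)$ is the same for all $k$ in the support of $b$. So these $\eta_k$ all equal one form $\eta=\mathrm dw/w+\mathrm d\ell$, where $(w,\ell)$ is one of the pairs $(w_k,\ell_k)$.

By Ax's lemma, $\eta\ne0$, and on the support of $b$ we have $\ell_k=\ell+h_k$ with distinct constants $h_k$. It follows that $w_k=\epsilon_kw$ with nonzero constants $\epsilon_k$. By (16) and (∗), $\xi=b_0\eta$ with $b_0$ constant. Therefore $z=(b_0+\sum b_kG_k)/w$ satisfies
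$$\mathrm dz=\Big(z+\sum_kb_k\epsilon_kP(\ell+h_k)\Big)\mathrm d\ell.$$
Thus $z$ is an algebraic function of $\ell$, and
$$\frac{d}{dr}\big(e^{-r}z(r)\big)=\sum_kb_k\epsilon_ke^{h_k}K(r+h_k).$$
The right side has a nonzero residue at each $-h_k$. The derivative of a Puiseux series has no residue, so this is impossible. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $\mathcal P=\{2\}\cup\{2\tau-1:\tau\in\Sigma\}$. This set is finite by Proposition 8.

Suppose the first inequality in (1) does not hold uniformly near some $p\notin\mathcal P$. Then there are $p_n\to p$ and $u_n\in\mathcal T_{1/n}$ with $\Gamma(u_n)=o(S(R_n))$, all quantities being taken at the exponent $p_n$. Lemma 5, with $\mu<b<\beta$, gives $\nabla W=o(S(R))$ at $X(u_n)$.

Pass to a subsequence and restrict to a cluster containing a closest pair. Put
$$\lambda_e=\kappa^{-2}c(\theta_e)S(r_e)\quad\text{if }r_e\le R+\sqrt R,\qquad\lambda_e=0\quad\text{otherwise}.$$
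By Lemma 6,
$$\nabla_yF=\sum_e\lambda_e\nabla_yr_e+o(S(R)),\qquad|\nabla_\theta F|+\sum_e|\lambda_e|\lesssim S(R).$$

We claim that $\Lambda=\sum\lambda_e\gtrsim S(R)$. For $p>2$ this follows from $c>0$. Otherwise, either $d$ is even or the phases are $0$ or $\pi$, and in the latter case they are constant along a subsequence. Since $\nabla F=O(S(R))$ and $\mu>1$, Proposition 9 applies. As $S(r_e)/S(R)=e^{-\mu(r_e-R)}+o(1)$, it gives
$$\sum_e\cos\theta_e\,S(r_e)=o(S(R)).$$
The claim now follows from (7).

All conditions in (11) hold with $\tau=\mu$. So $\mu\in\Sigma$, contradicting $p\notin\mathcal P$. This proves $S(R)\lesssim\Gamma$.

Lemma 5 now gives
$$\operatorname{dist}(u)\lesssim\Gamma+D(R)\lesssim\Gamma+M_p(S(R))\lesssim M_p(\Gamma).$$
Finally, Lemmas 5–7 give
$$|J(u)-mJ(Q)|\lesssim|F|+S(R)+\Gamma\lesssim|\nabla W|+S(R)+\Gamma\lesssim\Gamma.\qquad∎$$

**Proof of Theorem 2.** Let $\Theta_0$ be the set of $\theta$ such that $\sum_{e\in\mathcal A}\cos\theta_e\ne0$ for every nonempty set $\mathcal A$ of pairs. It is open and has full measure. We claim that for each $\theta\in\Theta_0$ there is $N$ such that
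$$|\nabla F(y,\theta)|\ge R^{-N}e^{-R}\quad\text{whenever }R\ge N.\tag{17}$$

If not, take a sequence violating (17) with $N\to\infty$, and restrict to a cluster containing a closest pair. Along a subsequence, $r_e-R\to t_e\in[0,\infty]$. The phases are fixed, so Proposition 9 gives $\sum_e\cos\theta_e\,e^{-st_e}=0$ for all $s>0$. Letting $s\to\infty$ contradicts $\theta\in\Theta_0$.

Choose $N(\theta)$ definably. By (O1), it is continuous on an open set $\Theta\subset\Theta_0$ of full measure. So (17) holds with a single $N$ near each $\theta^*\in\Theta$. By (9), $R^{-N}e^{-R}\lesssim\Gamma$. Insert this into $\operatorname{dist}\lesssim\Gamma+D(R)$ and enlarge $N$. ∎

## 6. Proof of Theorem 3

**The cases $d=1$ and $m\le3$.** By (9) and Lemma 5, it suffices to prove $|\nabla F|\gtrsim K(R)$. Otherwise, the limits (5) satisfy, for every $j$,
$$\sum_{i\ne j}w_{ij}\cos(\theta_i-\theta_j)\,n_{ij}=0,\qquad\sum_{i\ne j}w_{ij}\sin(\theta_i-\theta_j)=0.$$
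So the nonempty graph $\{w_{ij}>0\}$ has no vertex of degree one.

For $d=1$ this is impossible, because only consecutive centres can be joined. For $m\le3$, the graph must be a triangle, equilateral in the limit. The first equation then forces $\cos\theta_e=0$ on all three sides. But three odd multiples of $\pi/2$ cannot sum to a multiple of $2\pi$.

**Two balanced configurations.** Let $d\ge2$. We use two planar configurations.

* The *necklace* is a regular $4n$-gon of side $R$ with phases $\theta_j=j\pi/2$. It is known in nonlinear optics [DK]. Adjacent bumps contribute nothing to $F$. Second neighbours have opposite phases and distance $\tau R$, where $\tau=2\cos(\pi/4n)$. Hence $\partial_RF$ is positive and comparable to $K(\tau R)$.
* The *wheel* is a regular hexagon of side $R$ with positive bumps at its vertices and a negative bump at its centre. Its cancellation was observed in [CD]. Here $F=6K(\sqrt3R)+3K(2R)$, and we put $\tau=\sqrt3$.

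Both are invariant under the rotations of the polygon, combined with a phase shift. They are also invariant under reflection in an axis through a vertex, combined with conjugation, and under reflections fixing the plane. By these symmetries, $\nabla F$ and $\langle J'(u_X),\nabla_XU_X\rangle$ are multiples of the dilation direction. In particular, $|\nabla F|\lesssim K(\tau R)$. This bound persists if we add further bumps at distance at least $3R$ from all others.

**The rest of (a).** Lemmas 5 and 6 give
$$\Gamma(u_X)\lesssim e^{-\tau R}+e^{-bR}\quad\text{for every }b<\min(\mu,2).$$
Thus $\Gamma(u_X)=o(D(R))$, and Lemma 5(ii) gives $\operatorname{dist}(u_X)\asymp D(R)$. The square necklace therefore disproves the linear estimate for all $m\ge4$. If $p\ge3$, the necklaces exclude every exponent $s>1/\tau$, and $\tau\to2$ as $n\to\infty$.

**(b)** Choose a necklace with $\tau>\mu$, or the wheel if $\mu<\sqrt3$. Lemmas 5(ii) and 6(ii) give $\Gamma(u_X)\lesssim S(R)=o(D(R))$. Therefore
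$$\operatorname{dist}(u_X)\asymp D(R)\asymp M_p(S(R))\gtrsim M_p(\Gamma(u_X)).$$

**(c)** Take the necklace with $m$ bumps. By symmetry, $u_X$ is an exact solution if and only if the continuous function
$$h(p,R)=-\langle J'(u_X),\partial_RU_X\rangle$$
vanishes. By Lemmas 5 and 6,
$$h(p,R)=\kappa^2\partial_RF-\big(m\,c(\pi/2)+o(1)\big)S(R).$$
At $p=\bar p$ we have $\mu=\tau$. Since $pa>a$, it follows that $S(R)=o(K(\tau R))$, so $h>0$ for large $R$. At any fixed $p'<\bar p$ we have $\mu<\tau$, so $h<0$ for large $R$. Hence, for all large $R$, $h(\cdot,R)$ has a zero in $(p',\bar p)$. Let $p'\uparrow\bar p$. ∎

## 7. Proof of Theorem 4

Fix $\delta$ as in Theorem 1, and put $\mathcal D(t)=\Gamma(u(t))+\|u_t(t)\|_2$. The energy decreases to $mJ(Q)$, so $\int_0^\infty\|u_t\|_2^2\,dt<\infty$.

**Step 1: a Lyapunov function.** Following Haraux and Jendoubi [HJ], set
$$H=\mathcal E-mJ(Q)+\epsilon\langle J'(u),v\rangle,\qquad v=(1-\Delta)^{-1}u_t.$$
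Since $p<\min(3,p_*)$, we have $H^2\subset L^{2q/(3-p)}$. Hence $\|f'(u)\phi\|_2\lesssim\|u\|_{H^1}^{p-1}\|\phi\|_{H^2}$. It follows that $J'(u)\in C_tH^{-1}\cap C^1_tH^{-2}$, while $v\in C_tH^2\cap C^1_tH^1$. By (2),
$$\frac d{dt}\langle J'(u),v\rangle=-\Gamma(u)^2-2\alpha\langle J'(u),v\rangle+\|u_t\|_2^2-\langle u_t,f'(u)v\rangle.$$
For small $\epsilon$, as long as $u(t)\in\mathcal T_\delta$, we obtain
$$-H'\gtrsim\mathcal D^2,\qquad H\lesssim\mathcal D.\tag{18}$$
The second bound uses the last inequality of (1).

**Step 2: short times.** Suppose $u(s)\in\mathcal T_\delta$ and $\mathcal D(s)$ is small. Let $U=U_{X(u(s))}$. We claim that, for $s\le t\le s+1$,
$$\|u(t)-U\|_{H^1}+\|u_t(t)\|_2\lesssim\mathcal D(s)+S(R(u(s)))^{1/2}\lesssim\mathcal D(s)^{1/2}.\tag{19}$$
Put $h(t)=\|u(t)-U\|_{H^1}^2+\|u_t(t)\|_2^2$. While $h$ is small, expanding the energy around $U$ and using $\mathcal E(t)\le\mathcal E(s)$ gives
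$$h(t)\lesssim h(s)+\Gamma(U)^2+\|u(t)-U\|_2^2\lesssim h(s)+\Gamma(U)^2+\int_s^th.$$
By Lemma 5 and $D^2\lesssim S$, we have $h(s)+\Gamma(U)^2\lesssim\mathcal D(s)^2+S(R(u(s)))$. By (1), this is $O(\mathcal D(s))$. Gronwall's inequality and continuity prove (19).

**Step 3: the solution stays in $\mathcal T_\delta$.** Suppose that for each large $n$ there is a first exit time $s_n>t_n$. By (19), $s_n>t_n+1$.

On $[s_n-1,s_n]$, $u_{tt}$ is bounded in $H^{-1}$ and $\int\|u_t\|_2^2\to0$. Hence $u_t(s_n)\to0$ in $H^{-1}$, and so $H(s_n)\to0$. Also $H(t_n)\to0$. By (18), there are $s_n'\in[s_n-1,s_n)$ with $\mathcal D(s_n')\to0$.

Theorem 1 gives $R(u(s_n'))\to\infty$. Then (19) puts $u(s_n)$ in the open set $\mathcal T_\delta$, a contradiction.

**Step 4: rates.** Now (18) holds for all large $t$, and $H$ decreases to zero. Thus $-H'\gtrsim H^2$, which yields
$$\int_t^\infty\mathcal D^2\lesssim H(t)\lesssim t^{-1}.\tag{20}$$

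The orthogonality conditions defining $X(u(t))$ pair $u(t)$ in $L^2$ with smooth, decaying functions. By the implicit function theorem, the centres are $C^1$ and $|\dot y|\lesssim\|u_t\|_2$. The signs are constant by continuity.

By (20), $\int_t^{2t}|\dot y|\lesssim1$, and hence $|y(t)|\lesssim\log t$. Moreover, each interval $[t,2t]$ contains a time at which $\Gamma\lesssim1/t$, and $R$ varies by $O(1)$ on this interval. Theorem 1 therefore gives $S(R(u(t)))\lesssim1/t$. This is the claimed lower bound on the distances.

Finally, by (20), each interval $[t-1,t]$ contains a time $s$ with $\mathcal D(s)\lesssim t^{-1/2}$. Estimate (19) gives the claimed rate of convergence. ∎
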